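\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{Supernatural Series and the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, using only textbook facts about coherent cohomology, of the theorem of Eisenbud and Schreyer that expands the cohomology table of a coherent sheaf on projective space as a series of supernatural tables. We also show that every coefficient of the series is rational.
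\end{abstract}

\section*{Introduction}

Fix a field $\KK$ and a nonzero coherent sheaf $\cF$ on $\PP^n=\PP^n_\KK$. By a \emph{table} we mean an array of real numbers $\rho=(\rho_{i,d})$ indexed by $0\le i\le n$ and $d\in\ZZ$. Inequalities, limits and series of tables are taken entry by entry. The \emph{cohomology table} $\gamma=\gamma(\cF)$ has entries
$$
\gamma_{i,d}=h^i(\cF(d)).
$$

Eisenbud and Schreyer decomposed $\gamma$ into standard pieces, first for vector bundles \cite{ES09} and then in general \cite{ES10}. The purpose of this paper is to give an elementary proof of the general result.

The pieces are indexed by \emph{root sequences}, which are sequences of integers $z=(z_1>\cdots>z_s)$ of any length $\ell(z)=s$ from $0$ to $n$. We set $z_0=\infty$ and $z_i=-\infty$ for $i>s$, and compare root sequences term by term. A \emph{chain} is a set of pairwise comparable root sequences. Put
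$$
P_z(d)=\prod_{i=1}^s(d-z_i),
\qquad
\gamma^z_{i,d}=
\begin{cases}
|P_z(d)| & \text{if } z_i>d>z_{i+1},\\
0&\text{otherwise.}
\end{cases}
$$
Then $\gamma^z$ is the cohomology table of a vector bundle on a linear subspace $\PP^s\subset\PP^n$, called a \emph{supernatural} bundle. Indeed, by the K\"unneth formula one can take the direct image of $\cO(-z_1-1,\dots,-z_s-1)$ under the finite flat map $(\PP^1)^s\to\PP^s$ that multiplies binary linear forms \cite[\S6]{ES09}.

\begin{theorem}[Eisenbud-Schreyer \cite{ES10}]\label{main}
There is exactly one way to write
$$
\gamma(\cF)=\sum_{z\in Z}q_z\gamma^z
$$
with $Z$ a chain of root sequences and the $q_z$ positive real numbers. If $\ell(z)=\dim\cF$ then $q_z$ is rational. If all associated subvarieties of $\cF$ have the same dimension $s$, then every $z\in Z$ has length $s$, so that every $\gamma^z$ is the table of a bundle on $\PP^s$ and every $q_z$ is rational.
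\end{theorem}

Two questions are left open in \cite{ES10}: whether the $q_z$ are always rational, and whether $\cF$ must be torsion-free when only tables of bundles on $\PP^n$ occur. Anghel and Chindea \cite{AC} answered the second for $n=2$. A small addition to our proof answers both affirmatively for all $n$.

\begin{theorem}\label{supplement}
All the coefficients $q_z$ in Theorem \ref{main} are rational. The chain $Z$ contains a sequence of length $i$ if and only if $\cF$ has an associated subvariety of dimension $i$.
\end{theorem}

The series is produced by a variant of the greedy algorithm of \cite{ES10}. Call an integer $u$ a \emph{corner} of $z$ if $u=z_j-1$ for some $1\le j\le\ell(z)$ and $u$ is not itself one of the roots $z_i$. If $\ell(z)=s\geq 1$, then $z_s-1$ is always a corner.

\begin{algorithm}\label{algorithm}{\bf (Expand $\gamma(\cF)$ in a Series)}
\begin{enumerate}
\item Put $\rho=\gamma$. Choose $z$ of length $\dim\cF$ such that $\gamma_{i,d}=0$ whenever $d\ge z_i$. (This is possible by the vanishing theorems of Serre and Grothendieck.)
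\item If $z$ is empty, record $q_z=\rho_{0,0}$ and stop.
\item Repeat the following infinitely often. Choose a corner $u=z_j-1$ at which $\rho_{j,u}/\gamma^z_{j,u}$ is smallest, and record this ratio as $q_z$. Replace $\rho$ by $\rho-q_z\gamma^z$, and then lower $z_j$ by $1$.
\item Replace $\rho$ and $z$ by their limits, and return to Step 2.
\end{enumerate}
The output is the set $Z$ of sequences $z$ for which a nonzero $q_z$ was recorded, together with these numbers.
\end{algorithm}

\begin{example}
For the ideal sheaf of a point in $\PP^2$ we may start with $z=(0,-2)$. The ratios at the corners $-1,-3$ are $1$ and $1/3$, so we record $1/3$ and move to $(0,-3)$. The ratios at $-1,-4$ are now $1/3$ and $1/12$, so we record $1/12$. These are the first two coefficients of the series $\sum_{k\ge2}\frac{2}{k^3-k}\gamma^{(0,-k)}$ found in \cite{ES10}.
\end{example}

\noindent\emph{Outline of the proof, and earlier work.}
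The difficulty is to show that $\rho$ never acquires a negative entry. This follows from linear inequalities on $\gamma$, which we state in \S\ref{inequalities}. We use them to justify Step 3 in \S\ref{one step}, and we prove Theorems \ref{main} and \ref{supplement} in \S\ref{main proof}. This plan, the inequalities themselves, and the interpolation argument of \S\ref{one step} come from \cite{ES10}. We shorten this part by carrying $z$ along with $\rho$ and comparing $\rho$ with the single table $\gamma$, so that the passage to the limit takes only a few lines.

The main simplification is in the proof of the inequalities. In \cite{ES10} it has four ingredients: the existence of pure free resolutions with arbitrary degree sequences \cite{ES09}; the homological transversality theorem of Miller-Speyer \cite{MS} and Sierra \cite{Sierra}; a spectral sequence argument from \cite{ES09}; and a separate polynomial identity that handles the row $i=0$, for which the authors ask for a direct argument. The proof in \S\ref{positivity proof} needs none of the four. We take the external product of $\cF$ with line bundles on copies of $\PP^1$, one for each twist that should not appear in the inequality. We then form the Koszul complex of general linear forms on this sheaf, and add up initial segments of long exact sequences. The same computation covers all rows.

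Its ingredients have precedents. Koszul complexes on products of projective spaces, with unwanted terms killed by the K\"unneth formula, are the means by which Eisenbud-Schreyer \cite[\S5]{ES09} construct pure resolutions. Our point is that one can stay on the product and choose the forms to suit $\cF$. Initial segments of long exact sequences are used in Eisenbud-Schreyer \cite[\S3]{ICM} for the untruncated pairing of Betti tables with cohomology tables. The truncated pairings, which are the ones needed for Theorem \ref{main}, are treated there by a spectral sequence, and in Eisenbud-Erman \cite{EE} by a pairing of derived categories. Finally, Anghel-Chindea \cite{AC} write the untruncated pairing as a divided difference, and they use a product of $\PP^n$ with projective lines to turn a supernatural bundle into an Ulrich bundle.

\section{Inequalities for Cohomology Tables}\label{inequalities}

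For a table $\rho$, a coherent sheaf $\cE$ on a projective scheme, and $t\in\ZZ$, write
$$
\chi_d(\rho)=\sum_{i}(-1)^i\rho_{i,d},
\qquad
\chi^{<t}(\cE)=\sum_{0\le i<t}(-1)^ih^i(\cE).
$$
Thus $\chi_d(\gamma^z)=P_z(d)$, and $\chi^{<t}=0$ for $t\le0$.

The \emph{divided difference} of a function $f$ on a finite set $X\subset\ZZ$ is
$$
f[X]=\sum_{x\in X}\frac{f(x)}{\prod_{y\in X\setminus\{x\}}(x-y)}.
$$
We need two consequences of Lagrange's interpolation formula. First, $f[X]=0$ if $f$ is a polynomial of degree at most $|X|-2$. Second, if a sequence of polynomials of bounded degree converges at every integer, then the coefficients converge, and the limit is a polynomial.

\begin{theorem}[Positivity]\label{positive}
Let $X=\{x_0>\cdots>x_m\}\subset\ZZ$, let $0\le j\le m$, and let $\epsilon\in\{0,1\}$. Define $f$ on $X$ by
$$
f(x_k)=\chi^{<b_k}(\cF(x_k)),\qquad\text{where } b_k=k-\epsilon+\sgn(j-k)
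$$
and $\sgn(0)=0$. Then $(-1)^\epsilon f[X]\ge0$.
\end{theorem}

For instance, $X=\{0,-1,-2\}$, $j=1$ and $\epsilon=0$ give
$$
h^0(\cF)-2h^0(\cF(-1))+h^0(\cF(-2))\ge0.
$$
Up to positive factors, the functionals called $L(d,\phi^j)$ and $-L(d,\phi^0)$ in \cite{ES10} are the cases $\epsilon=0$, $0<j<m$ and $\epsilon=1$, $j=m$. The proof of Theorem \ref{positive}, in \S\ref{positivity proof}, does not depend on the next two sections.

\section{A Single Subtraction}\label{one step}

Let $z$ be a root sequence. We say that the position $(i,d)$ is \emph{above} $z$ if $d\ge z_i$, \emph{on} $z$ if $z_i>d>z_{i+1}$, and \emph{below} $z$ if $z_{i+1}\ge d$. The positions on $z$ are those where $\gamma^z$ is nonzero. The following notion takes the place of the admissible tables of \cite{ES10}. A table $\rho$ is a \emph{$z$-remainder} if
\begin{itemize}
\item[(a)] $0\le\rho\le\gamma$;
\item[(b)] $\rho$ vanishes above $z$ and agrees with $\gamma$ below $z$;
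\item[(c)] $\chi_d(\rho)$ is a polynomial in $d$ of degree at most $\ell(z)$.
\end{itemize}

Let $b(d)$ be the number of roots of $z$ that are $\ge d$. Then $(i,d)$ is below $z$ exactly when $i<b(d)$. If $d$ is a root, no position $(i,d)$ is on $z$. Otherwise $(b(d),d)$ is the only one, and $P_z(d)$ has sign $(-1)^{b(d)}$. A $z$-remainder therefore satisfies
\begin{equation}\label{euler}
\chi_d(\rho)=
\begin{cases}
f(d)&\text{if $d$ is a root,}\\
f(d)+r(d)P_z(d)&\text{if not,}
\end{cases}
\end{equation}
where
$$
f(d)=\chi^{<b(d)}(\cF(d)),\qquad r(d)=\rho_{b(d),d}\big/\gamma^z_{b(d),d}.
$$

\begin{proposition}\label{subtraction}
Let $\rho$ be a $z$-remainder, with $\ell(z)=s\ge1$. Let $q$ be the least value of $r$ at a corner, say $q=r(z_h-1)$, and let $z'$ be the root sequence obtained from $z$ by lowering $z_h$ by $1$. Then $\rho-q\gamma^z$ is a $z'$-remainder.
\end{proposition}

\begin{proof}
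Condition (c) is clear. For (b), the only position above $z'$ that is not above $z$ is $(h,z_h-1)$, where the new table vanishes by the choice of $q$. Positions below $z'$ are also below $z$, and there nothing has changed.

Since $q\ge0$, condition (a) will follow if for every non-root $v$ we find a corner $u$ with $r(v)\ge r(u)$. If $z_j>v>z_{j+1}$ with $j\ge1$, take $u=z_j-1$. If $v>z_1$, take $u=z_s-1$. We may assume $u\ne v$. The set $X=\{z_1,\dots,z_s,u,v\}$ has $s+2$ elements, so by (c) the divided difference of \eqref{euler} on $X$ is zero:
$$
0=f[X]+\frac{r(u)}{u-v}+\frac{r(v)}{v-u},
\qquad\text{that is,}\qquad
r(v)-r(u)=(u-v)f[X].
$$
List $X$ in decreasing order. In the first case $u>v$, and the values of $b$ on $X$ are
$$
1,\dots,j-1,\ j,\ j,\ j,\ j+1,\dots,s,
$$
so $f[X]\ge0$ by Theorem \ref{positive} with $\epsilon=0$. In the second case $u<v$, and the values are
$$
0,1,\dots,s-1,\ s,\ s,
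$$
so $f[X]\le0$ by Theorem \ref{positive} with $\epsilon=1$ and $j=s+1$. In both cases $r(v)\ge r(u)$.
\end{proof}

\section{Proof of the Decomposition Theorem}\label{main proof}

We need one standard fact about very negative twists (compare \cite[Proposition 3.1]{ES10}), and we include its proof.

\begin{proposition}\label{growth}
For $0\le i\le n$ the limit
$$
e_i=\lim_{d\to-\infty}\gamma_{i,d}/|d|^i
$$
exists and is rational. It is nonzero exactly when $\cF$ has an associated subvariety of dimension $i$.
\end{proposition}

\begin{proof}
Let $\cE=\mathcal{E}xt^{n-i}(\cF,\omega_{\PP^n})$. By Serre duality, $\gamma_{i,d}=h^0(\cE(-d))$ for $d\ll0$ \cite[III.6.9 and III.7.1]{Hartshorne}, and for $d\ll 0$ this is the value at $-d$ of the Hilbert polynomial of $\cE$. So we must show that $\dim\cE\le i$, with equality exactly in the stated case.

At the generic point $p$ of a subvariety of dimension $k$, the local ring $\cO_p$ is regular of dimension $n-k$, and $\cE_p\cong\Ext^{n-i}_{\cO_p}(\cF_p,\cO_p)$. This vanishes if $k>i$. If $k=i$, it is nonzero exactly when $\cF_p$ has projective dimension $\dim\cO_p$. By the Auslander-Buchsbaum formula this means that $\cF_p$ has depth $0$, that is, that $p$ is associated to $\cF$.
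\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} We claim that $\rho$ is a $z$-remainder throughout Algorithm \ref{algorithm}. This holds in Step 1, and by Proposition \ref{subtraction} it persists through each subtraction in Step 3.

During Step 3 the tables $\rho$ decrease and are non-negative, so they have a limit $\rho'$. The sequences $z$ decrease termwise to a root sequence $w$. Since the sum of the roots drops by $1$ each time, the last root tends to $-\infty$, and $w$ is shorter than $z$. We check that $\rho'$ is a $w$-remainder. Condition (a) is clear. Condition (b) holds because a position above $w$ is eventually above $z$, while a position below $w$ is always below $z$. The function $\chi_d(\rho')$ is a limit of polynomials of bounded degree, hence a polynomial. The rows of $\rho'$ with index greater than $\ell(w)$ vanish by (b). The other rows are $O(|d|^{\ell(w)})$ as $d\to-\infty$, by (a) and Proposition \ref{growth}. This gives (c), and proves the claim.

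After at most $n$ passes through Step 4 the sequence $z$ is empty. Then $\rho$ is concentrated in row $0$ by (b), and that row is constant by (c), so $\rho=\rho_{0,0}\gamma^z$. Thus $\gamma$ is the sum of the recorded terms. Their coefficients are non-negative, and their root sequences strictly decrease.

\smallskip
\emph{Uniqueness.} For a table $\delta$ with $0\le\delta\le\gamma$, define $R(\delta)=(R_1,\dots,R_n)$ by
$$
R_i=\sup\{d+1+j-i\mid j\ge i,\ \delta_{j,d}\ne0\}.
$$
By Serre vanishing, $R_i\in\ZZ\cup\{-\infty\}$. For a positive multiple of $\gamma^z$ this formula gives $z$. Indeed, if $\gamma^z_{j,d}\ne0$ and $j\ge i$, then $d+1\le z_j\le z_i-(j-i)$, and when $i\le\ell(z)$ equality holds for the first corner $d=z_j-1$ with $j\ge i$.

If $\delta$ is a series with positive coefficients over a nonempty chain, it follows that $R(\delta)$ is the termwise supremum of the chain. Each $R_i$ is attained by a member of the chain, and the largest of these finitely many members attains them all. So $R(\delta)$ belongs to the chain.

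Now suppose that $\gamma$ had two different expansions, with coefficients $q_z$ and $q'_z$, extended by zero to all $z$. Subtracting $\sum\min(q_z,q'_z)\gamma^z$ from both, we obtain a nonzero table $\delta$ with positive expansions over two disjoint chains. This is impossible, since both chains contain $R(\delta)$.

\smallskip
\emph{The remaining assertions.} A coefficient $q_z$ with $\ell(z)=\dim\cF$ is recorded before any limit is taken. It is thus obtained from the integers $\gamma_{i,d}$ by finitely many rational operations. Finally, if $z\in Z$ has length $i$, then $\gamma_{i,d}\ge q_z|P_z(d)|$ for $d\ll0$. Hence $e_i>0$, and $\cF$ has an associated subvariety of dimension $i$. If all associated subvarieties have dimension $s$, this forces $i=s=\dim\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{supplement}]
Choose an integer $M$ larger than all the roots chosen in Step 1, and hence larger than all roots of members of $Z$. For $z\in Z$ and $d<M$ we have
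$$
\gamma^z_{i,d}\big/(M-d)^i\le P_z(M).
$$
Indeed, if $z_i>d>z_{i+1}$, then $|d-z_k|$ is at most $M-d$ for $k\le i$ and at most $M-z_k$ for $i<k\le \ell(z)$, and every factor $M-z_k$ of $P_z(M)$ is at least $1$. As $d\to-\infty$ the left side tends to $1$ if $\ell(z)=i$, and is eventually $0$ otherwise. Since $\sum q_zP_z(M)=\gamma_{0,M}$ is finite, dominated convergence gives
\begin{equation}\label{mass}
e_i=\sum_{z\in Z,\ \ell(z)=i}q_z .
\end{equation}
Together with Proposition \ref{growth}, this proves the second assertion.

Each subtraction in Step 3 preserves the rationality of $\rho$. So for the first assertion it suffices to show that $\rho$ is rational whenever the algorithm arrives at Step 2. At such a moment, with $s=\ell(z)$, the terms not yet subtracted are exactly those of length at most $s$. Hence
$$
\chi_d(\rho)=\sum_{w\in Z,\ \ell(w)\le s}q_wP_w(d).
$$
By \eqref{mass}, the coefficient of $d^s$ in this polynomial is the rational number $e_s$. By \eqref{euler}, its values at $z_1,\dots,z_s$ are integers. Interpolation now shows that all its coefficients are rational. Using \eqref{euler} again, we see that the entries of $\rho$ on $z$ are rational. The other entries are integers by (b).
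\end{proof}

\section{Proof of the Inequalities}\label{positivity proof}

We begin with an inequality that holds for any resolution of a sheaf.

\begin{lemma}\label{segments}
Let $0\to\cK_N\to\cdots\to\cK_1\to\cK_0$ be an exact sequence of coherent sheaves on a projective scheme over $\KK$. Let $0\le J\le N$ and $\epsilon\in\{0,1\}$, and put $B_p=p-\epsilon+\sgn(J-p)$. Then
$$
\sum_{p=0}^N(-1)^{p+\epsilon}\chi^{<B_p}(\cK_p)\ge0.
$$
\end{lemma}

\begin{proof}
For a short exact sequence $0\to\cE'\to\cE\to\cE''\to0$ and integers $a\ge b\ge c\ge a-1$, we have
\begin{equation}\label{les}
(-1)^{a+b+c}\bigl(\chi^{<b}(\cE)-\chi^{<a}(\cE')-\chi^{<c}(\cE'')\bigr)\ge0.
\end{equation}
Indeed, if $a\le0$ all three terms vanish. Otherwise the left side is the alternating sum of the dimensions of the first $a+b+c$ terms of the long exact cohomology sequence, with the last of them counted positively. It is therefore the rank of the map leaving that last term.

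Put $\cC_p=\coker(\cK_{p+1}\to\cK_p)$, where $\cK_p=0$ for $p>N$. There are exact sequences
$$
0\to\cC_{p+1}\to\cK_p\to\cC_p\to0\qquad(0\le p\le N).
$$
Set $t_p=p-\epsilon$ for $p\le J$ and $t_p=p-1-\epsilon$ for $p>J$, and take $(a,b,c)=(t_{p+1},B_p,t_p)$. Then
$$
(a+\epsilon,\ b+\epsilon,\ c+\epsilon)=
\begin{cases}
(p+1,\ p+1,\ p)&\text{if }p<J,\\
(p,\ p,\ p)&\text{if }p=J,\\
(p,\ p-1,\ p-1)&\text{if }p>J.
\end{cases}
$$
In each case \eqref{les} applies and $a+b+c\equiv p+\epsilon\pmod 2$, so
$$
(-1)^{p+\epsilon}\chi^{<B_p}(\cK_p)\ \ge\
(-1)^{p+\epsilon}\bigl(\chi^{<t_p}(\cC_p)+\chi^{<t_{p+1}}(\cC_{p+1})\bigr).
$$
When we sum over $p$, the right side telescopes. Its two end terms vanish, because $t_0\le0$ and $\cC_{N+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Extending the field does not change $\gamma$, so we may assume that $\KK$ is infinite. Put $N=x_0-x_m$ and $J=x_0-x_j$, and let $A$ be the set of integers between $x_m$ and $x_0$ that are not in $X$. On $\PP^n\times(\PP^1)^A$, with the very ample line bundle $\cO(1)=\cO(1,1,\dots,1)$, consider the external tensor product
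$$
\cG=\cF\boxtimes\mathop{\boxtimes}_{a\in A}\cO_{\PP^1}(-a-1).
$$
Choose sections $y_1,\dots,y_N$ of $\cO(1)$ one after another, so that $y_p$ vanishes at none of the finitely many associated points of $\cG/(y_1,\dots,y_{p-1})\cG$. Multiplication by $y_p$ is then injective on this quotient (which is allowed to be zero). So the Koszul complex of $y_1,\dots,y_N$ on $\cG(x_0)$ has no homology in positive degrees, and Lemma \ref{segments} applies to its terms
$$
\cK_p=\cG(x_0-p)^{\oplus\binom Np}.
$$

It remains to compute the $p$-th summand in the Lemma. Put $d=x_0-p$. The cohomology of $\cO_{\PP^1}(d-a-1)$ has total dimension $|d-a|$. It lies in degree $0$ if $a<d$, and in degree $1$ if $a>d$. If $d\in A$, then $\cG(d)$ has no cohomology by the K\"unneth formula, and the summand is zero.

Otherwise $d=x_k$ for some $k$, and exactly $p-k$ elements of $A$ exceed $d$. The K\"unneth formula now gives
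$$
h^{i+p-k}(\cG(d))=h^i(\cF(d))\prod_{a\in A}|d-a|\qquad\text{for all }i\in\ZZ.
$$
Since $\sgn(J-p)=\sgn(j-k)$, we have $B_p=b_k+p-k$, and therefore
$$
\chi^{<B_p}(\cG(d))=f(d)\prod_{a\in A}(d-a).
$$
The set $X\cup A$ consists of $N+1$ consecutive integers, of which $p$ exceed $d$. Thus
$$
\prod_{a\in A}(d-a)\prod_{x\in X\setminus\{d\}}(d-x)=(-1)^p\,p!\,(N-p)!.
$$
Combining the last two formulas, we get
$$
(-1)^p\binom Np\chi^{<B_p}(\cG(d))=\frac{N!\,f(d)}{\prod_{x\in X\setminus\{d\}}(d-x)}.
$$
So the non-negative sum in Lemma \ref{segments} is $(-1)^\epsilon N!\,f[X]$.
\end{proof}

\end{document}
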